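\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\lek}{\trianglelefteq}
\newcommand{\lk}{\vartriangleleft}
\newcommand{\Av}{\operatorname{Av}}
\numberwithin{equation}{section}

\begin{document}

\title{Randomizations in Keisler's Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare a complete first order or continuous theory $T$ with its randomization $T^R$ in Keisler's order.
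The randomization of every stable theory is minimal, so randomization eliminates the finite cover property.
Every unstable theory lies below its randomization.
\end{abstract}

\maketitle

\section{Introduction}

Keisler's order, defined in [Ke1], ranks complete theories by how hard it is to saturate their ultrapowers. One writes $T\lek U$ when every regular ultrafilter that saturates $U$ also saturates $T$. The order was extended to theories of metric structures in [Ke3]. The randomization $T^R$ of a theory $T$, developed in [Ke2], [BK], and [Be2], is the continuous theory of the random elements of a model of $T$, with the expected values of formulas as predicates. So $T$ and $T^R$ are two points of the same order.

The effect of randomization on several dividing lines is known. Stability is preserved ([BK], [Be2]), and so is dependence ([Be1]), while the independence property for $T$ yields TP$_2$ for $T^R$ ([Be2]). The lowest dividing line in Keisler's order is the finite cover property. Shelah [Sh] proved that the stable first order theories fall into two classes, the minimal class and the class of theories with the finite cover property. Keisler [Ke3] proved that the stable continuous theories also fall into two classes. The recent paper [BP] identifies the minimal continuous theories with those that are stable and have a continuous form of the non-finite cover property. Equivalently, they are the stable theories whose beautiful pairs are well behaved in first order terms (Result \ref{r-pairs}).

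This leaves two questions. To which of the two stable classes does the randomization of a stable theory belong? And how does $T^R$ compare with $T$ in general? To our knowledge, the earlier work on randomizations in Keisler's order is the study of the randomized random graph in [Ke3]. Beautiful pairs of randomizations are studied in [Ib] and [HI] for $\aleph_0$-categorical theories, where the finite cover property does not arise. We answer both questions.

\begin{mainthm}
Let $T$ be a complete first order or continuous theory in a countable language.
\begin{enumerate}
\item If $T$ is stable, then $T^R$ is minimal in Keisler's order.
\item If $T$ is unstable, then $T\lek T^R$.
\end{enumerate}
Hence $T$ and $T^R$ are always comparable. For first order $T$, we have $T^R\lk T$ if and only if $T$ is stable and has the finite cover property.
\end{mainthm}

Thus the second stable class contains no randomization. One consequence can be stated without continuous logic: a first order theory is stable exactly when all of its regular ultrapowers are saturated ``in probability'' (Theorem \ref{t-stability}). The Main Theorem also fixes the class of $T^R$ whenever $T$ is dependent or has SOP$_2$. When $T$ has the independence property but not SOP$_2$, we obtain only a lower bound, and we do not determine the exact class of $T^R$.

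The paper is arranged as follows. Section 2 collects what we need about Keisler's order, stability, and randomizations. In Section 3, we isolate a convexity property of continuous theories, prove that every stable theory with this property is minimal, and verify the property for randomizations. The element that realizes a type is a mixture of the terms of a Morley sequence.

Section 4 goes from $T^R$ back to $T$. A random element that satisfies many conditions almost surely can be evaluated at a well-chosen point, provided that the infinitesimal probabilities of failure have a small sum. We show that this can be arranged when $T$ has the independence property, and deduce part (2).

For background on continuous logic see [BBHU] and [BU]. For regular ultrapowers see Chapter VI of [Sh], and [Ke3].

\section{Preliminaries}

All theories are complete and have countable languages. Formulas take values in $[0,1]$, with $0$ meaning true. A first order theory is regarded as a continuous theory with the discrete metric. The letters $x,y,a,b,c$ may stand for finite tuples. If $q$ is a type, $\varphi(x,b)^q$ is the value that $q$ gives to $\varphi(x,b)$.

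\subsection{Keisler's Order}

Let $\cu D$ be a regular ultrafilter over a set $I$ of infinite cardinality $\lambda$. The ultrapower of $\cu M$ is written $\cu M_{\cu D}$. For each element $a$ of an ultrapower we fix a representative $\langle a[t]\rangle_{t\in I}$. ``For almost all $t$'' means ``for all $t$ in some member of $\cu D$''. An element $n$ of $\BN_{\cu D}$ is \emph{nonstandard} if $\lim_{\cu D}n[t]=\infty$.

\begin{df}
A \emph{cover} of a set $J$ is a family $\langle u(t)\rangle_{t\in I}$ of finite subsets of $J$ such that each $i\in J$ belongs to $u(t)$ for almost all $t$.
\end{df}

By regularity, every set of cardinality at most $\lambda$ has a cover. If $J$ is infinite, then $\lim_{\cu D}|u(t)|=\infty$ for every cover of $J$.

We say that $\cu D$ \emph{saturates} $\cu M$ if $\cu M_{\cu D}$ is $\lambda^+$-saturated. The next result, whose first order versions are in [Ke1], [Sh], and [MS], allows us to speak of saturating a theory. We write $T\lk U$ if $T\lek U$ but not $U\lek T$.

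\begin{result} \label{r-keisler} ([Ke3])
\begin{enumerate}
\item $\cu M_{\cu D}$ is always $\aleph_1$-saturated. Whether $\cu D$ saturates $\cu M$ depends only on the theory of $\cu M$.
\item A theory is minimal if and only if every regular ultrafilter saturates it.
\item If $T$ is stable and $U$ is unstable, then $T\lk U$.
\item Every unstable theory has the independence property or SOP$_2$, and every theory with SOP$_2$ is maximal.
\end{enumerate}
\end{result}

\begin{result} \label{r-shelah} ([Sh], Theorems VI.5.8 and VI.3.12)
\begin{enumerate}
\item A first order theory is minimal if and only if it is stable and does not have the finite cover property.
\item There are a regular ultrafilter $\cu D$ over $\omega_1$ and nonstandard elements $f_i\in\BN_{\cu D}$, $i<\omega_1$, such that every nonstandard element of $\BN_{\cu D}$ is at least as large as some $f_i$.
\end{enumerate}
\end{result}

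\subsection{Stability}

We use the following standard facts; see [BU], Sections 7 and 8, and [BBHU], Section 14.

\begin{fact} \label{f-stable}
Let $U$ be a stable theory.
\begin{enumerate}
\item For each formula $\varphi(x,y)$ and each $\varepsilon>0$ there is a $k$ such that no model of $U$ contains $c_1,b_1,\ldots,c_k,b_k$ with
$$|\varphi(c_j,b_l)-\varphi(c_l,b_j)|>\varepsilon\quad\mbox{whenever } j<l\le k.$$
\item Every type over a model $\cu N$ is definable over a separable $\cu N_0\prec\cu N$. The same definitions give an extension of the type to any larger set, and the Morley sequences formed from these extensions are indiscernible.
\item Every infinite indiscernible sequence is an indiscernible set.
\end{enumerate}
\end{fact}

After composing a formula with a connective, the order property and the independence property take the following forms.

\begin{fact} \label{f-unstable}
\noindent\begin{enumerate}
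\item If $T$ is unstable, there are a formula $\psi(x,y)$ and tuples $a_k,b_r$ ($k,r\in\BN$) in a model of $T$ such that $\psi(a_k,b_r)$ is $0$ when $r<k$ and is $1$ otherwise.
\item If $T$ has the independence property, there are a formula $\psi(x,y)$ and tuples $b_r$ ($r\in\BN$) in a model $\cu M$ of $T$ such that, for each finite $F\subseteq\BN$ and each $\sigma\colon F\to\{0,1\}$, some $a$ in $\cu M$ has $\psi(a,b_r)=\sigma(r)$ for all $r\in F$.
\end{enumerate}
\end{fact}

\subsection{The Theory $T^R$}

Let $\mu$ be Lebesgue measure on $[0,1]$, and let $\cu M\models T$. The structure $\cu M^R$ consists of the measurable maps $a\colon[0,1]\to M$ with separable range, where maps that agree almost everywhere are identified. For each formula $\varphi$ of $T$ it has the predicate
$$\BE\varphi(a)=\int\varphi(a(\omega))\,d\mu(\omega),$$
and its metric is $\BE d$. To keep the language countable, one lets $\varphi$ range over a countable uniformly dense set of formulas. For $a$ in $\cu M$, the constant map with value $a$ is denoted by $\ti a$.

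The theory of $\cu M^R$ is $T^R$. It is often presented with a second sort, for events or for real random variables. When $\cu M$ has at least two elements that sort is interpretable in the first, so we omit it.

\begin{result} \label{r-rand} ([BK], [Be1], [Be2])
\begin{enumerate}
\item $T^R$ depends only on $T$, and eliminates quantifiers. So the type of a tuple $c$ over a set $A$ is determined by the values $\BE\varphi(c,b)$ with $b$ in $A$.
\item $T^R$ is stable if and only if $T$ is stable.
\item If $T$ is dependent, then $T^R$ is dependent.
\end{enumerate}
\end{result}

\section{Stable Theories}

\subsection{The General Case}

\begin{df} \label{d-convex}
A theory $U$ is \emph{convex} if there are a model $\cu N$ of $U$ and a countable set $\Delta$ of formulas $\varphi(x,y)$ with the following properties.
\begin{enumerate}
\item In every model of $U$, the type of a tuple $c$ over a set $A$ is determined by the values $\varphi(c,b)$ with $\varphi\in\Delta$ and $b$ in $A$.
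\item Given $a_1,\ldots,a_m$ in $\cu N$, finitely many instances $\varphi_l(x,b_l)$ of members of $\Delta$ with $b_l$ in $\cu N$, and $\varepsilon>0$, there is a $c$ in $\cu N$ such that for all $l$,
$$\Big|\varphi_l(c,b_l)-\frac1m\sum_{j=1}^m\varphi_l(a_j,b_l)\Big|\le\varepsilon.$$
\end{enumerate}
\end{df}

The following lemma is a familiar property of stable types. It goes back to Shelah's average types [Sh], and is the model for the frequency interpretation of generically stable measures in [HPS]. We include the proof because we need the convergence to be uniform.

\begin{lemma} \label{l-average}
Let $\cu N$ be an $\aleph_1$-saturated model of a stable theory, and let $q(x)$ be a type over $\cu N$. There are $a_1,a_2,\ldots$ in $\cu N$ such that for every formula $\varphi(x,y)$,
$$\lim_{m\to\infty}\ \sup_{b\in N}\Big|\frac1m\sum_{j=1}^m\varphi(a_j,b)-\varphi(x,b)^q\Big|=0.$$
\end{lemma}

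\begin{proof}
Let $q$ be definable over the separable model $\cu N_0\prec\cu N$. By saturation, we may choose $a_j$ in $\cu N$ realizing the restriction of $q$ to $N_0\cup\{a_1,\ldots,a_{j-1}\}$. In a highly saturated extension of $\cu N$, choose $a'_j$ realizing the definable extension of $q$ to $N\cup\{a'_1,\ldots,a'_{j-1}\}$. By Fact \ref{f-stable}, the sequence $a_1,a_2,\ldots,a'_1,a'_2,\ldots$ is an indiscernible set.

Fix $\varphi$ and $\varepsilon>0$, and take $k$ as in Fact \ref{f-stable} (1). Let $b$ be in $\cu N$, and put $r=\varphi(x,b)^q$. Then $\varphi(a'_j,b)=r$ for all $j$.

Suppose that $k$ of the terms $a_j$, say $c_1,\ldots,c_k$, satisfy $|\varphi(c_j,b)-r|>\varepsilon$. For each $l\le k$, the tuple $(c_1,\ldots,c_l,a'_{l+1},\ldots,a'_k)$ has the same type as $(c_1,\ldots,c_k)$. So there is a $b_l$ such that
$$|\varphi(c_j,b_l)-r|>\varepsilon\ \mbox{ for } j\le l,\qquad \varphi(c_j,b_l)=r\ \mbox{ for } l<j\le k.$$
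For $j<l$ we get $|\varphi(c_j,b_l)-\varphi(c_l,b_j)|>\varepsilon$, against the choice of $k$.

Hence fewer than $k$ terms are exceptional. The supremum in the statement is therefore at most $\varepsilon+k/m$.
\end{proof}

\begin{thm} \label{t-convex}
Every stable convex theory is minimal in Keisler's order.
\end{thm}

\begin{proof}
Let $\cu N$ and $\Delta$ be as in Definition \ref{d-convex}, and let $\cu D$ be a regular ultrafilter over a set $I$ of cardinality $\lambda$. Let $p(x)$ be a type over a nonempty set $A\subseteq N_{\cu D}$ with $|A|\le\lambda$. By Result \ref{r-keisler}, it is enough to realize $p$ in $\cu N_{\cu D}$.

Extend $p$ to a type $q$ over $\cu N_{\cu D}$, and take $a_1,a_2,\ldots$ in $\cu N_{\cu D}$ as in Lemma \ref{l-average}. Let $\varphi_1,\varphi_2,\ldots$ list, with repetitions allowed, the members of $\Delta$ whose first tuple of variables is $x$. Write
$$\Av_m\varphi_l(y)=\frac1m\sum_{j=1}^m\varphi_l(a_j,y),\qquad
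\Av^t_m\varphi_l(y)=\frac1m\sum_{j=1}^m\varphi_l(a_j[t],y).$$
The first expression is evaluated in $\cu N_{\cu D}$, and the second in $\cu N$. Choose $m_1<m_2<\cdots$ so that
\begin{equation} \label{e-approx}
|\Av_{m_r}\varphi_l(b)-\varphi_l(x,b)^q|\le 2^{-r}\quad\mbox{for all } l\le r \mbox{ and all } b \mbox{ in } \cu N_{\cu D}.
\end{equation}
Then $\sup_y|\Av_{m_r}\varphi_l(y)-\Av_{m_{r+1}}\varphi_l(y)|<2^{1-r}$ in $\cu N_{\cu D}$ for $l\le r$. By the \L o\'s theorem, the set
$$Y_r=\Big\{t\in I\colon \sup_y|\Av^t_{m_r}\varphi_l(y)-\Av^t_{m_{r+1}}\varphi_l(y)|\le 2^{1-r}\mbox{ for all } l\le r\Big\}$$
belongs to $\cu D$.

Let $J$ be the set of pairs $(l,b)$ where $l\ge1$ and $b$ is a tuple from $A$ of the length required by $\varphi_l$. Then $\aleph_0\le|J|\le\lambda$. Take a cover $u$ of $J$, and put $n(t)=|u(t)|+1$. Let $r(t)$ be the greatest $r\in\{1,\ldots,n(t)\}$ such that $t\in Y_k$ for all $k<r$. Both $n(t)$ and $r(t)$ tend to infinity along $\cu D$. By convexity, for each $t$ there is a $c[t]$ in $\cu N$ with
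$$|\varphi_l(c[t],b[t])-\Av^t_{m_{r(t)}}\varphi_l(b[t])|\le 1/n(t)\quad\mbox{for all }(l,b)\in u(t).$$

We show that $c$ realizes $p$. Fix $(l,b)\in J$ and $r\ge l$. For almost all $t$, we have $(l,b)\in u(t)$ and $r(t)\ge r$. Such a $t$ lies in $Y_k$ whenever $r\le k<r(t)$, so
$$|\varphi_l(c[t],b[t])-\Av^t_{m_r}\varphi_l(b[t])|\le\frac1{n(t)}+\sum_{k\ge r}2^{1-k}=\frac1{n(t)}+2^{2-r}.$$
Taking the limit along $\cu D$ and using (\ref{e-approx}), we obtain
$$|\varphi_l(c,b)-\varphi_l(x,b)^q|\le 2^{2-r}+2^{-r}.$$
Since $r$ can be arbitrarily large, $\varphi_l(c,b)=\varphi_l(x,b)^p$. By Definition \ref{d-convex} (1), $c$ realizes $p$.
\end{proof}

\subsection{Randomizations}

\begin{prop} \label{p-convex}
For every theory $T$, the theory $T^R$ is convex.
\end{prop}

\begin{proof}
Let $\cu N=\cu M^R$, and let $\Delta$ be the set of predicates $\BE\varphi(x,y)$. Condition (1) of Definition \ref{d-convex} is Result \ref{r-rand} (1).

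For condition (2), consider the finitely many functions
$$f_{l,j}(\omega)=\varphi_l(a_j(\omega),b_l(\omega)).$$
Partition $[0,1]$ into finitely many measurable cells on each of which every $f_{l,j}$ varies by at most $\varepsilon$. Cut each cell into $m$ parts of equal measure, and let $\sa B_j$ be the union of the $j$-th parts. Then
$$\Big|\int_{\sa B_j}f_{l,j}\,d\mu-\frac1m\int f_{l,j}\,d\mu\Big|\le\frac{\varepsilon}{m}.$$
Let $c$ agree with $a_j$ on $\sa B_j$ for each $j$. Then $\BE\varphi_l(c,b_l)=\sum_j\int_{\sa B_j}f_{l,j}\,d\mu$, which is within $\varepsilon$ of $\frac1m\sum_j\BE\varphi_l(a_j,b_l)$.
\end{proof}

\begin{thm} \label{t-stable}
$T^R$ is minimal in Keisler's order if and only if $T$ is stable.
\end{thm}

\begin{proof}
If $T$ is stable then so is $T^R$, and Theorem \ref{t-convex} and Proposition \ref{p-convex} apply. If $T$ is unstable then so is $T^R$, and $T^R$ is not minimal by Result \ref{r-keisler} (3).
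\end{proof}

A stable theory has \emph{beauty transfer} if the sufficiently saturated models of the theory of its beautiful pairs are again beautiful pairs. For first order theories, Poizat [Po] showed that this is equivalent to the non-finite cover property.

\begin{result} \label{r-pairs} ([BP])
For a stable continuous theory in a countable language, beauty transfer, the continuous non-finite cover property of [BP], and minimality in Keisler's order are equivalent.
\end{result}

\begin{cor}
If $T$ is stable, then $T^R$ has the non-finite cover property and beauty transfer, whether or not $T$ does.
\end{cor}

\begin{proof}
By Theorem \ref{t-stable} and Result \ref{r-pairs}.
\end{proof}

\section{Unstable Theories}

Throughout this section, $\cu D$ is a regular ultrafilter over a set $I$ of cardinality $\lambda$.

\subsection{Saturation in Probability}

By a \emph{distribution} on $\cu M$ we mean a Borel probability measure on a finite power of $M$ that is concentrated on a separable set.

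\begin{df} \label{d-prob}
We say that $\cu D$ \emph{saturates $T$ in probability} if the following holds for every $\cu M\models T$. Whenever the set of conditions $\{\varphi_i(x,a_i)=0\colon i<\lambda\}$ is finitely satisfiable in $\cu M_{\cu D}$, there are distributions $\nu_t$ on $\cu M$ such that
$$\lim_{\cu D}\int\varphi_i(x,a_i[t])\,d\nu_t(x)=0\quad\mbox{for every } i<\lambda.$$
\end{df}

For first order $T$, this says that each formula in the set holds with probability infinitely close to one.

\begin{ex}
Let $\cu M$ be an equivalence relation $E$ with exactly one class of each finite size. Suppose that the class of $a$ in $\cu M_{\cu D}$ is infinite and has cardinality at most $\lambda$. The set of formulas consisting of $E(x,a)$, and of $x\ne b$ for each $b$ in this class, is finitely satisfiable but is not satisfiable. The uniform distributions on the classes of the elements $a[t]$ give each of these formulas a probability that tends to one.
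\end{ex}

\begin{lemma} \label{l-prob}
If $\cu D$ saturates $T^R$, then $\cu D$ saturates $T$ in probability.
\end{lemma}

\begin{proof}
Take a set of conditions as in Definition \ref{d-prob}. Let $\ti a_i$ be the tuple in $(\cu M^R)_{\cu D}$ represented by the constant maps $\ti{a_i[t]}$. The conditions $\BE\varphi_i(x,\ti a_i)=0$ are finitely satisfiable in $(\cu M^R)_{\cu D}$, again by constant maps. So they are satisfied by some $c$. Let $\nu_t$ be the law of $c[t]$.
\end{proof}

\begin{thm} \label{t-stability}
$T$ is stable if and only if every regular ultrafilter saturates $T$ in probability.
\end{thm}

\begin{proof}
The forward direction follows from Theorem \ref{t-stable} and Lemma \ref{l-prob}.

Suppose that $T$ is unstable. Take $\psi$, $a_k$, and $b_r$ as in Fact \ref{f-unstable} (1), and take $\cu D$ and the $f_i$ as in Result \ref{r-shelah} (2). For $f\in\BN_{\cu D}$, let $b_f$ be represented by $\langle b_{f[t]}\rangle_{t\in I}$. Consider the conditions
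$$\psi(x,b_r)=0\quad(r\in\BN),\qquad 1-\psi(x,b_{f_i})=0\quad(i<\omega_1).$$
Each finite set of them is satisfied by $a_k$ for all large $k\in\BN$. Suppose that there are distributions $\nu_t$ as in Definition \ref{d-prob}. Let $g[t]$ be the least $r$ such that $\int\psi(x,b_r)\,d\nu_t\ge1/2$. For each $i$ and almost all $t$, this number exists and is at most $f_i[t]$. By the conditions with $r\in\BN$, $g$ is nonstandard. So $g-1$ is nonstandard and is smaller than every $f_i$, a contradiction.
\end{proof}

\subsection{Removing the Exceptional Sets}

The following notion is due to Malliaris [Ma].

\begin{df}
$\cu D$ is \emph{good for equality} if, for every family $\langle r_i\rangle_{i\in J}$ of distinct elements of $\BN_{\cu D}$ with $|J|\le\lambda$, there is a cover $s$ of $J$ such that for each $t$ the numbers $r_i[t]$, $i\in s(t)$, are distinct.
\end{df}

The next proof uses the array of events by which Ben Yaacov [Be2] obtained TP$_2$ in $T^R$.

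\begin{lemma} \label{l-equality}
If $T$ has the independence property and $\cu D$ saturates $T^R$, then $\cu D$ is good for equality.
\end{lemma}

\begin{proof}
Take $\cu M$, $\psi$, and $b_r$ as in Fact \ref{f-unstable} (2). Choose $e_0,e_1$ in $\cu M$ with $\psi(e_0,b_0)=0$ and $\psi(e_1,b_0)=1$. Let $\sa A_v$, $v\in\BN$, be independent subsets of $[0,1]$ of measure $1/2$. Let $h_v$ be the tuple in $\cu M^R$ that equals $e_1$ on $\sa A_v$ and $e_0$ elsewhere. For $r,v\in\BN$ put
$$\Theta(x;r,v)=\BE\,|\psi(x,\ti b_r)-\psi(h_v,\ti b_0)|.$$
These are instances of a single formula of $T^R$. The value $\Theta(c;r,v)$ is the $L^1$-distance from $\psi(c(\cdot),b_r)$ to the indicator function of $\sa A_v$. Hence
\begin{equation} \label{e-separate}
\Theta(c;r,v)+\Theta(c;r,w)\ge\mu(\sa A_v\mathbin{\triangle}\sa A_w)=1/2\quad\mbox{whenever } v\ne w.
\end{equation}

Let $r_i$, $i\in J$, be distinct elements of $\BN_{\cu D}$, where $|J|\le\lambda$. Take a cover $u$ of $J$. Choose numbers $v_i[t]\in\BN$ so that, for each $t$, the map $i\mapsto v_i[t]$ is one-to-one on $u(t)$. Let $\Theta_i(x)$ be the formula over $(\cu M^R)_{\cu D}$ whose parameters at $t$ are those of $\Theta(x;r_i[t],v_i[t])$.

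The conditions $\Theta_i(x)=0$ are finitely satisfiable. Indeed, let $F\subseteq J$ be finite. For almost all $t$, the numbers $r_i[t]$, $i\in F$, are distinct. For such a $t$ and each $\sigma\colon F\to\{0,1\}$, choose $a_\sigma$ in $\cu M$ with $\psi(a_\sigma,b_{r_i[t]})=\sigma(i)$ for all $i\in F$. The map that sends $\omega$ to $a_\sigma$, where $\sigma(i)=1$ exactly when $\omega\in\sa A_{v_i[t]}$, satisfies $\Theta(x;r_i[t],v_i[t])=0$ for all $i\in F$.

Since $\cu D$ saturates $T^R$, some $c$ satisfies all of the conditions. Then
$$s(t)=\{i\in u(t)\colon\Theta(c[t];r_i[t],v_i[t])<1/4\}$$
is a cover of $J$. If $i,j\in s(t)$ are distinct, then $v_i[t]\ne v_j[t]$, so $r_i[t]\ne r_j[t]$ by (\ref{e-separate}).
\end{proof}

We now prove a union bound for $\lambda$ many infinitesimals. It is a weighted form of the fact, due to Malliaris [Ma], that an ultrafilter which is good for equality is flexible.

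\begin{lemma} \label{l-union}
Suppose that $\cu D$ is good for equality. For each $i<\lambda$, let $\eta_i[t]\ge0$ be real numbers with $\lim_{\cu D}\eta_i[t]=0$. Then there is a cover $s$ of $\lambda$ such that
$$\sum_{i\in s(t)}\eta_i[t]\le1/2\quad\mbox{for all }t\in I.$$
\end{lemma}

\begin{proof}
\emph{Claim.} For every nonstandard $n$, the interval $[1,n]$ of $\BN_{\cu D}$ has more than $\lambda$ elements.

\emph{Proof of Claim:} Suppose not. List the interval without repetitions as $\langle r_i\rangle_{i\in J}$, and take a cover $s$ of $J$ as in the definition of goodness for equality. We may shrink $s$ so that $1\le r_i[t]\le n[t]$ whenever $i\in s(t)$. Let $J_0$ be the set of $i$ such that $r_i$ is standard, and put
$$g[t]=\max\{r_i[t]\colon i\in s(t)\cap J_0\}.$$
This is defined for almost all $t$, and $g$ is a nonstandard element of $[1,n]$. So $g=r_j$ for some $j\notin J_0$. For almost all $t$, we then have $j\in s(t)$, and $r_j[t]=r_i[t]$ for some $i\in s(t)\cap J_0$. This contradicts the choice of $s$, and proves the Claim.

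\medskip

Take a cover $u$ of $\lambda$. Let $n_i[t]$ be the greatest integer $n\le|u(t)|$ such that $4n^2\eta_i[t]\le1$. Each $n_i$ is nonstandard. By the Claim and transfinite recursion, we may choose distinct elements $r_i\in[1,n_i]$ for $i<\lambda$. Take a cover $s$ of $\lambda$ such that the numbers $r_i[t]$, $i\in s(t)$, are distinct. Shrink it so that $1\le r_i[t]\le n_i[t]$ whenever $i\in s(t)$. Then
$$\sum_{i\in s(t)}\eta_i[t]\le\sum_{i\in s(t)}\frac1{4r_i[t]^2}\le\sum_{r\ge1}\frac1{4r^2}<\frac12.\qedhere$$
\end{proof}

\begin{prop} \label{p-derandomize}
If $\cu D$ is good for equality and saturates $T$ in probability, then $\cu D$ saturates $T$.
\end{prop}

\begin{proof}
Let $\cu M\models T$. Since the language is countable, it is enough to satisfy each set of conditions $\{\varphi_i(x,a_i)=0\colon i<\lambda\}$ that is finitely satisfiable in $\cu M_{\cu D}$. Take distributions $\nu_t$ as in Definition \ref{d-prob}, and put
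$$\eta_i[t]=\Big(\int\varphi_i(x,a_i[t])\,d\nu_t(x)\Big)^{1/2}.$$
Then $\lim_{\cu D}\eta_i[t]=0$ for each $i$. By Markov's inequality,
$$\nu_t\{x\colon\varphi_i(x,a_i[t])>\eta_i[t]\}\le\eta_i[t].$$
Let $s$ be the cover given by Lemma \ref{l-union}. For each $t$, the union of these sets over $i\in s(t)$ has measure at most $1/2$. Choose $c[t]$ in $\cu M$ outside this union. For each $i<\lambda$, we have $\varphi_i(c[t],a_i[t])\le\eta_i[t]$ for almost all $t$. Hence $\varphi_i(c,a_i)=0$.
\end{proof}

\subsection{Comparing $T$ with $T^R$}

\begin{thm} \label{t-unstable}
If $T$ is unstable, then $T\lek T^R$. If $T$ is also dependent, then $T^R$ is maximal.
\end{thm}

\begin{proof}
Suppose first that $T$ is dependent. By Result \ref{r-rand}, $T^R$ is unstable and dependent. By Result \ref{r-keisler} (4), it is maximal, so $T\lek T^R$.

Now suppose that $T$ has the independence property, and let $\cu D$ saturate $T^R$. By Lemmas \ref{l-prob} and \ref{l-equality}, $\cu D$ saturates $T$ in probability and is good for equality. By Proposition \ref{p-derandomize}, $\cu D$ saturates $T$.
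\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts (1) and (2) are contained in Theorems \ref{t-stable} and \ref{t-unstable}. It follows that $T^R\lk T$ if and only if $T$ is stable and is not minimal. For first order $T$, apply Result \ref{r-shelah} (1).
\end{proof}

\begin{cor}
The randomizations of dependent theories form exactly two classes in Keisler's order. The stable ones are minimal, and the unstable ones are maximal.
\end{cor}

\begin{proof}
By Theorems \ref{t-stable} and \ref{t-unstable}.
\end{proof}

\begin{cor}
If $T$ is maximal, and in particular if $T$ has SOP$_2$, then $T^R$ is maximal.
\end{cor}

\begin{proof}
A maximal theory is unstable by Result \ref{r-keisler} (3), so Theorem \ref{t-unstable} applies.
\end{proof}

The inequality in Theorem \ref{t-unstable} is often strict. Let $T^*_{feq}$ be the generic theory of a parametrized family of equivalence relations. This theory is not simple, and hence is not low.

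\begin{result} \label{r-low}
\noindent\begin{enumerate}
\item ([Ma]) A regular ultrafilter saturates $T^*_{feq}$ if and only if it is good for equality.
\item ([Ul]) If $T$ and $T'$ are first order theories, $T$ is low, and $T'\lek T$, then $T'$ is low.
\end{enumerate}
\end{result}

\begin{cor}
If $T$ is an unstable low first order theory, then $T\lk T^R$.
\end{cor}

\begin{proof}
An unstable simple theory has the independence property. So $T^*_{feq}\lek T^R$ by Lemma \ref{l-equality} and Result \ref{r-low} (1). By Result \ref{r-low} (2), we cannot have $T^R\lek T$. Now apply Theorem \ref{t-unstable}.
\end{proof}

Thus randomization can move a theory strictly down, move it strictly up, or leave its class unchanged. We do not know the answer to the following question.

\begin{question}
Does $T\lek U$ always imply $T^R\lek U^R$?
\end{question}

By the Main Theorem, the answer is positive whenever $T$ is stable or $U$ is maximal.

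\section*{References}

[Be1] Ita\"i Ben Yaacov. Continuous and Random Vapnik-Chervonenkis Classes. Israel J. Math. 173 (2009), 309-333.

[Be2] Ita\"i Ben Yaacov. On Theories of Random Variables. Israel J. Math. 194 (2013), 957-1012.

[BBHU] Ita\"i Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model Theory for Metric Structures. In Model Theory with Applications to Algebra and Analysis, vol. 2, London Math. Society Lecture Note Series 350 (2008), 315-427.

[BK] Ita\"i Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Mathematici 1 (2009), 197-223.

[BP] Beautiful Pairs and Elimination of $\exists^\infty$ in Continuous Logic. Preprint, arXiv:2612.48017.

[BU] Ita\"i Ben Yaacov and Alexander Usvyatsov. Continuous First Order Logic and Local Stability. Trans. Amer. Math. Soc. 362 (2010), 5213-5259.

[HI] James Hanson and Tom\'as Ibarluc\'ia. Approximate Isomorphism of Randomization Pairs. arXiv:2202.04151.

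[HPS] Ehud Hrushovski, Anand Pillay, and Pierre Simon. Generically Stable and Smooth Measures in NIP Theories. Trans. Amer. Math. Soc. 365 (2013), 2341-2366.

[Ib] Tom\'as Ibarluc\'ia. Automorphism Groups of Randomized Structures. arXiv:1605.00473.

[Ke1] H. Jerome Keisler. Ultraproducts Which Are Not Saturated. J. Symbolic Logic 32 (1967), 23-46.

[Ke2] H. Jerome Keisler. Randomizing a Model. Advances in Math. 143 (1999), 124-158.

[Ke3] H. Jerome Keisler. Using Ultrapowers to Compare Continuous Structures. arXiv:2206.06969.

[Ma] Maryanthe Malliaris. Hypergraph Sequences as a Tool for Saturation of Ultrapowers. J. Symbolic Logic 77 (2012), 195-223.

[MS] Maryanthe Malliaris and Saharon Shelah. Cofinality Spectrum Theorems in Model Theory, Set Theory, and General Topology. J. Amer. Math. Soc. 29 (2016), 237-297.

[Po] Bruno Poizat. Paires de Structures Stables. J. Symbolic Logic 48 (1983), 239-249.

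[Sh] Saharon Shelah. Classification Theory and the Number of Non-isomorphic Models. Second edition, North-Holland 1990.

[Ul] Douglas Ulrich. Low is a Dividing Line in Keisler's Order. Preprint, 2017.

\end{document}
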